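\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Chow}{Chow}

\begin{document}

\title[Chow Stability of Projective Bundles]{A Short Proof of Chow
Stability of Projective Bundles over K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seyyedali proved that
$(\PP E^*,\cO_{\PP E^*}(d)\otimes\pi^*L^k)$ is Chow stable for $d\geq1$
and $k\gg0$ when $E$ is a Mumford stable bundle over a polarized manifold
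$(X,L)$ with discrete automorphism group and a constant scalar curvature
K\"ahler metric. We give a short proof. The main point is that along a
one-parameter subgroup the second derivative of the logarithm of the Chow
norm decays at most exponentially, at a rate depending only on the
dimension. Stability can therefore be read off from a single embedding,
without the perturbation theory on which the earlier proofs rest.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{S1} and \cite{S2}, Seyyedali extended one direction of Morrison's
theorem on ruled surfaces \cite{M} to bundles of any rank over a base of any
dimension. The purpose of this article is to give a simpler proof of his
result. Throughout, $X$ is a compact connected complex manifold of dimension
$m\geq1$, $L$ is an ample line bundle on $X$, and $E$ is a holomorphic vector
bundle of rank $r$, with projection $\pi:\PP E^*\to X$. We fix an integer
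$d\geq1$ and put $L_k=\cO_{\PP E^*}(d)\otimes\pi^*L^k$.

\begin{thm}[\cite{S2}]\label{main}
Assume that $\Aut(X)$ is discrete, that $2\pi c_1(L)$ contains a K\"ahler
form of constant scalar curvature, and that $E$ is Mumford stable. Then
$(\PP E^*,L_k)$ is Chow stable for all sufficiently large $k$.
\end{thm}

For an $n$-dimensional submanifold $Y\subset\PP^{N-1}$, write
$$\Omega=i\partial\dbar\log|z|^2,\qquad
\mu(Y)=\int_Y\frac{zz^*}{|z|^2}\,\frac{\Omega^n}{n!}.$$
The embedding, and the Fubini-Study metric it induces, are called
\emph{balanced} if $\mu(Y)$ is a scalar matrix. This notion is tied to Chow
stability by the work of Zhang, Luo, and Phong and Sturm (\cite{Zh},
\cite{L}, \cite{PS1}). Our argument also gives the metric form of the result.

\begin{thm}[\cite{S2}]\label{main2}
Under the same assumptions, $L_k$ carries a balanced metric for all
sufficiently large $k$.
\end{thm}

We deduce both theorems from the following criterion, which concerns one
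embedding and involves no asymptotics. Here
$S(\Omega)=\Lambda_\Omega\mathrm{Ric}(\Omega)$ is the scalar curvature of the
induced metric on $Y$.

\begin{thm}\label{criterion}
Let $(Y,\Omega_0)$ be a compact connected K\"ahler manifold of dimension
$n\geq1$ without nonzero holomorphic vector fields. There is $\delta>0$,
depending only on $(Y,\Omega_0)$, with the following property. Suppose that an
embedding $Y\subset\PP^{N-1}$ satisfies
$$\kappa^{-1}\Omega_0\leq\Omega|_Y\leq\kappa\,\Omega_0,\qquad
S(\Omega)\geq-\kappa,\qquad
\|\lambda^{-1}\mu(Y)-I\|_{\op}\leq\frac{\delta}{N\kappa^{4n+5}}$$
for some $\kappa\geq1$ and $\lambda>0$. Then $Y$ is Chow stable, and $gY$ is
balanced for some $g\in SL(N,\mathbb{C})$.
\end{thm}

The embeddings to which we apply it are supplied by the next statement.

\begin{thm}\label{almost}
Under the assumptions of Theorem \ref{main}, let $q$ be a positive integer.
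For large $k$ there are a basis of $H^0(\PP E^*,L_k)$ and a number
$\lambda_k>0$ such that the resulting embedding satisfies
$$\|\lambda_k^{-1}\mu-I\|_{\op}=O(k^{-q}),\qquad
\Omega=\theta_k+k\pi^*\omega_k.$$
Here $\omega_k$ converges in $C^\infty$ to a K\"ahler form $\omega_\infty$ on
$X$, and $\theta_k$ converges in $C^\infty$ to a closed $(1,1)$-form
$\theta_\infty$ that is positive on the fibres of $\pi$.
\end{thm}

The plan of solving the balancing equation to high order and then finishing
in finite dimensions is Donaldson's \cite{D}, and we keep it. The main
simplification is in the second step. In \cite{S2}, and also in the proof for
curves in \cite{S3}, this step is \cite[Theorem 4.6]{S1}, whose proof takes
three sections of \cite{S1}. It rests on the gradient flow of the moment map,
so it needs an eigenvalue estimate at every nearby embedding, and hence
control of the geometry of all those embeddings. We replace the flow and this
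control by an elementary inequality (Lemma \ref{decay}). The eigenvalue
estimate is then needed at one embedding only, where a crude version of the
argument of Phong and Sturm \cite{PS2} suffices (Lemma \ref{gap}).

Convexity of the Chow norm along rays was used in place of the flow by
Mabuchi \cite{Ma}. The principle behind Lemma \ref{decay} is known in
optimization as generalized self-concordance or robustness; see \cite{B}, and
\cite{BFG} for Kempf-Ness functions of Hermitian norms. An exponential bound
for the growth of $\mu$ itself appears in \cite{F}.

Theorem \ref{almost} is essentially in \cite{S2}, and we take from there the
idea of perturbing $\Sym^dh$ by $k^{-1}\Phi$, as well as the form of the first
coefficient \eqref{P1}. We shorten its proof by taking the Bergman kernel on
$X$ first and integrating over the fibres afterwards. The Fubini-Study metric
is then known exactly, and neither a Bergman kernel on $\PP E^*$ nor the
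estimates of \cite[Section 5]{S2} are required.

No result of \cite{S1}, \cite{S2} or \cite{S3} is used. Beyond standard
K\"ahler geometry and elliptic theory we quote three theorems, which the
earlier proof also needs: the existence of Hermitian-Einstein metrics on
stable bundles, Zhang's formula for the Chow norm (Theorem \ref{zhang}), and
the Bergman kernel expansion on $X$ (Theorem \ref{bergman}).

Section 2 collects facts on embeddings and symmetric powers. Section 3
expands the error in the balancing equation, and Section 4 proves Theorem
\ref{almost}. Section 5, which does not depend on Sections 3 and 4, proves
Theorem \ref{criterion}. The two are combined in Section 6. For further
history, see the introduction of \cite{S1}.

\section{Preliminaries}

We write $\omega_g=i\dbar\partial\log g$ for the curvature form of a metric
$g$ on a line bundle, and $\Herm$ for spaces of self-adjoint endomorphisms. If
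$H$ is a Hermitian metric and $\Psi$ is self-adjoint, then $H\cdot\Psi$ is the
Hermitian form $H(\Psi\,\cdot\,,\cdot)$.

Let $Y\subset\PP^{N-1}$ be a compact connected submanifold of dimension $n$.
If $Y$ is embedded by sections $s_1,\dots,s_N$ and $g$ is the Fubini-Study
metric, defined by $\sum|s_i|^2_g=1$, then $\Omega|_Y=\omega_g$ and
$\mu(Y)_{ij}=\int_Yg(s_i,s_j)\Omega^n/n!$.

For a Hermitian matrix $A$, let $u_A=z^*Az/|z|^2$, and let $\xi_A$ be the
holomorphic vector field on $\PP^{N-1}$ induced by $z\mapsto Az$. At a unit
vector $z$ it is represented by $Az-u_Az\in z^\perp$. Hence $\xi_A$ is the
$(1,0)$-gradient of $u_A$. Splitting it along $Y$ into tangential and normal
parts, we have
\begin{equation}\label{pyth}
u_{A^2}-u_A^2=|\xi_A|^2=|\xi_A^\top|^2+|\xi_A^\perp|^2,\qquad
|\xi_A^\top|=|\dbar(u_A|_Y)|.
\end{equation}
Put
$$Q_Y(A)=\int_Y|\xi_A^\perp|^2\,\frac{\Omega^n}{n!},\qquad
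f_A(t)=\tr\big(A\,\mu(e^{tA/2}Y)\big).$$
The following formula is well known (cf.\ \cite[Lemma 3.1]{PS1}).

\begin{lem}\label{hess}
We have $f_A'(t)=Q_{e^{tA/2}Y}(A)$.
\end{lem}

\begin{proof}
It is enough to treat $t=0$. With $\psi_t=\log(z^*e^{tA}z/|z|^2)$ we have
$f_A(t)=\int_Y\dot\psi_t\,(\Omega+i\partial\dbar\psi_t)^n/n!$, and
$\dot\psi_0=u_A$, $\ddot\psi_0=|\xi_A|^2$. Differentiating and integrating by
parts gives
$f_A'(0)=\int_Y(|\xi_A|^2-|\dbar(u_A|_Y)|^2)\,\Omega^n/n!$. Now use
\eqref{pyth}.
\end{proof}

Let $\Chow(Y)$ be the Chow form of $Y$, a vector in a representation of
$SL(N,\mathbb{C})$, with $\Chow(gY)=g\Chow(Y)$ up to scale. By definition,
$Y$ is Chow stable if this vector has closed orbit and finite stabilizer.

\begin{thm}[{\cite{Zh}; \cite[Theorem 5 and (3.4)]{PS1}}]\label{zhang}
This representation carries an $SU(N)$-invariant homogeneous function
$\|\cdot\|$, positive away from $0$ and bounded on compact sets, such that
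$\mathcal{F}(g)=\log\|g\Chow(Y)\|$ is smooth on $SL(N,\mathbb{C})$ and
$$\frac{d}{dt}\mathcal{F}(e^{tA/2}g)=\alpha\tr\big(A\,\mu(e^{tA/2}gY)\big)$$
for all trace-free Hermitian $A$. Here $\alpha$ is a positive constant.
\end{thm}

We turn to symmetric powers. Let $V$ be a vector space of dimension $r$, and
let $W=\Sym^dV=H^0(\PP V^*,\cO(d))$. Let $\rho:\End V\to\End W$ be the induced
Lie algebra representation, so that $\rho(I)=dI$. An inner product $G$ on $W$
induces a quotient metric $\widehat G$ on $\cO(d)$. This is the Fubini-Study
metric of the Veronese embedding given by a $G$-orthonormal basis. Define
$$M_0(G)(s,s')=\gamma\int_{\PP V^*}\widehat G(s,s')\,
\frac{\omega_{\widehat G}^{r-1}}{(r-1)!},$$
where $\gamma$ is $\dim W$ divided by the volume of $\PP V^*$, so that
$\tr_GM_0(G)=\dim W$.

For an inner product $h$ on $V$ put $h_d=\Sym^dh$, so that
$\widehat{h_d}(s,s')=s(v)\overline{s'(v)}/|v|^{2d}$ at $[v]\in\PP V^*$. Since
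$W$ is an irreducible representation of the unitary group of $h$, Schur's
lemma gives
\begin{equation}\label{schur}
M_0(h_d)=h_d.
\end{equation}
Define $T=T_h:\Herm W\to\Herm W$ by
$$M_0\big(h_d\cdot(I+t\Psi)\big)=h_d\cdot(I+tT\Psi)+O(t^2).$$
For $a\in\End V$ let $\widehat a([v])=\langle v\circ a,v\rangle/|v|^2$.

\begin{lem}\label{fibre}
For $a\in\Herm V$ we have $T\rho(a)=\rho(a)$ and
\begin{equation}\label{toeplitz}
\gamma\int_{\PP V^*}\widehat a\;\widehat{h_d}(s,s')\,
\frac{\omega_{\widehat{h_d}}^{r-1}}{(r-1)!}
=\frac{h_d\big((\rho(a)+(\tr a)I)s,s'\big)}{r+d}.
\end{equation}
Moreover,
\begin{equation}\label{span}
\Herm W=(I-T)(\Herm W)+\rho(\Herm V).
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{schur} to $h\cdot e^{ta}$, whose symmetric power is
$h_d\cdot e^{t\rho(a)}$, and differentiate at $t=0$. This gives
$T\rho(a)=\rho(a)$. It also gives \eqref{toeplitz}. Indeed, if $|v|_t$ is the
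norm dual to $h\cdot e^{ta}$, then passing from $h$ to $h\cdot e^{ta}$
multiplies the integrand of $M_0$ by $e^{-t\tr a}(|v|^2/|v|_t^2)^{r+d}$, whose
derivative at $0$ is $(r+d)\widehat a-\tr a$.

For \eqref{span}, we show that any $\Psi\in\Herm W$ orthogonal to the image
of $I-T$ lies in $\rho(\Herm V)$. Take an orthonormal basis $s_i$ with
$\Psi s_i=\psi_is_i$. Let $Z$ be the Veronese variety embedded by this basis,
and let $A=\mathrm{diag}(\psi_i)$. The basis $e^{t\psi_i/2}s_i$ is orthonormal
for $h_d\cdot e^{-t\Psi}$, so
$$\gamma\tr\big(A\,\mu(e^{tA/2}Z)\big)
=\sum_i\psi_ie^{t\psi_i}M_0(h_d\cdot e^{-t\Psi})(s_i,s_i).$$
By Lemma \ref{hess}, $\gamma Q_Z(A)=\tr\big(\Psi(\Psi-T\Psi)\big)=0$. Thus
$\xi_A$ restricts to a holomorphic vector field on $Z=\PP V^*$, which is
induced by some $a\in\End V$. Every point of $Z$ is then an eigenline of the
transpose of $\Psi-\rho(a)$. Since $Z$ is connected and spans $\PP W^*$, the
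endomorphism $\Psi-\rho(a)$ is scalar. So $\Psi\in\rho(\End V)$, and taking
self-adjoint parts finishes the proof.
\end{proof}

\section{Asymptotic Expansion}

In this section and the next, $Y=\PP E^*$, $n=m+r-1$, $W=\Sym^dE$ and
$\eps=1/k$. We use the notation of Section 2 fibrewise, and identify
$H^0(Y,L_k)$ with $H^0(X,W\otimes L^k)$. We take $k$ so large that $L_k$ is
very ample.

Let $\sigma$ be a metric on $L$ with $\omega=\omega_\sigma>0$, and let $H$ be
a metric on $W$. Choose a basis $s_1,\dots,s_N$ of $H^0(X,W\otimes L^k)$ that
is orthonormal for
\begin{equation}\label{L2}
\langle s,s'\rangle=\Big(\frac{k}{2\pi}\Big)^m
\int_X(H\otimes\sigma^k)(s,s')\,\frac{\omega^m}{m!}.
\end{equation}
The Bergman kernel is the endomorphism
$B_k=\sum_i(H\otimes\sigma^k)(\,\cdot\,,s_i)\,s_i$ of $W$. Its expansion is
due to Catlin, Zelditch, Lu and Wang (\cite{C}, \cite{Z}, \cite{Lu},
\cite{W}). We use it in the following form.

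\begin{thm}[{\cite[Theorems 1.1 and 1.3]{DLM}}]\label{bergman}
For all $p$ and $l$,
$$B_k=I+\eps b_1+\dots+\eps^pb_p+O(\eps^{p+1})\quad\text{in }C^l.$$
The $b_j=b_j(\omega,H)$ are polynomials in the curvatures of $\omega$ and $H$
and their covariant derivatives, and
$b_1=i\Lambda_\omega F_H+\frac12S(\omega)I$. The error is uniform when
$(\sigma,H)$ ranges over a $C^\infty$-bounded set on which $\omega$ and $H$
are uniformly positive.
\end{thm}

The embedding given by the $s_i$ can be described exactly. Put
$G=H\cdot B_k^{-1}$. Then $\sum_i(G\otimes\sigma^k)(\,\cdot\,,s_i)\,s_i=I$,
which says that $G\otimes\sigma^k$ is the quotient metric for the evaluation
map $\mathbb{C}^N\to W\otimes L^k$. Passing to the further quotient $L_k$, we
see that the Fubini-Study metric is $\widehat G\otimes\sigma^k$. In particular
\begin{equation}\label{Omega}
\Omega=\omega_{\widehat G}+k\pi^*\omega.
\end{equation}
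Define a Hermitian form $M$ on $W$ by integration over the fibres:
$$M(s,s')\,\frac{\omega^m}{m!}
=\gamma\,\eps^m\,\pi_*\Big(\widehat G(s,s')\,
\frac{(\omega_{\widehat G}+k\pi^*\omega)^n}{n!}\Big).$$
By the binomial theorem,
$$M=M_0(G)+\eps M_1(\omega,G)+\dots+\eps^mM_m(\omega,G),$$
where $M_0$ is as in Section 2, and the value of each $M_j$ at a point is a
smooth function of $\omega$ and of the $2$-jet of $G$ at that point. By
construction, $\gamma(2\pi)^{-m}\mu(Y)_{ij}$ is obtained from
$\langle s_i,s_j\rangle$ by replacing $H$ with $M$ in \eqref{L2}. Hence, for
any real $c$,
\begin{equation}\label{opnorm}
\big\|\gamma(2\pi)^{-m}\mu(Y)-(1-\eps c)I\big\|_{\op}
\leq\sup_X\big|(1-\eps c)H-M\big|_H,
\end{equation}
where $|\cdot|_H$ is the pointwise operator norm.

We now choose the unknowns. Fix a metric $\sigma_\infty$ on $L$ whose
curvature $\omega_\infty$ is K\"ahler with constant scalar curvature. Let
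$\mathcal{U}$ be the set of smooth data $\tau=(\varphi,h,\Phi,c)$, where
$\varphi$ is a real function with $\omega_\infty+i\partial\dbar\varphi>0$, $h$
is a metric on $E$, $\Phi$ is any Hermitian form on $W$, and
$c\in\mathbb{R}$. It is an open subset of a real vector space, in the
$C^\infty$ topology. For $\tau\in\mathcal{U}$ and large $k$, apply the
construction above to
$$\sigma=\sigma_\infty e^{-\varphi},\qquad H=h_d+\eps\Phi,$$
and put $R_k(\tau)=(1-\eps c)H-M$. Let $K=i\Lambda_\omega F_h$, and let
$K^\circ$ be its trace-free part.

\begin{prop}\label{expansion}
For all $p$ and $l$ we have $G=h_d+O(\eps)$ and
$$R_k(\tau)=\eps P_1(\tau)+\dots+\eps^pP_p(\tau)+O(\eps^{p+1})$$
in $C^l$, uniformly on compact subsets of $\mathcal{U}$. The value of
$P_j(\tau)$ at a point is a smooth function of a finite jet of $\tau$ there.
Writing $\Phi=h_d\cdot\Psi$, we have
\begin{equation}\label{P1}
P_1(\tau)=h_d\cdot\Big((I-T_h)\Psi+\frac{r}{r+d}\,\rho(K^\circ)
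+\big(\tfrac12S(\omega)-c\big)I\Big).
\end{equation}
\end{prop}

\begin{proof}
Apply Theorem \ref{bergman}, and expand each $b_j(\omega,h_d+\eps\Phi)$ in
$\eps$ by Taylor's formula. This expands $B_k$ in powers of $\eps$, in every
$C^l$ and uniformly on compact sets, with coefficients that are smooth
functions of jets of $\tau$. By Taylor's formula again, such expansions are
preserved by smooth functions of jets. So $G$, $M$ and $R_k$ have them too.

It remains to find the first two terms. The curvature of $h_d$ is
$\rho(F_h)$, so
$$G=h_d\cdot\big(I+\eps(\Psi-b)\big)+O(\eps^2),\qquad
b=\rho(K)+\tfrac12S(\omega)I.$$
Since $b\in\rho(\Herm E)$, we have $Tb=b$ by Lemma \ref{fibre}. With
\eqref{schur}, this gives
$$M_0(G)=h_d\cdot\big(I+\eps(T\Psi-b)\big)+O(\eps^2).$$
In a holomorphic frame of $E$ that is normal for $h$ at a given point of $X$,
the form $\omega_{\widehat{h_d}}$ over that point is the sum of its vertical
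part and the horizontal form $d\cdot\widehat{iF_h}$. The $\omega$-trace of the
latter is $d\cdot\widehat K$. Hence $M_1(\omega,h_d)$ is $d$ times the left
side of \eqref{toeplitz} with $a=K$, that is,
$$M_1(\omega,h_d)=\frac{d}{r+d}\,h_d\cdot\big(\rho(K)+(\tr K)I\big).$$
Therefore $R_k$ has no constant term, and \eqref{P1} follows from the identity
$\rho(K)-\frac{d}{r+d}(\rho(K)+(\tr K)I)=\frac{r}{r+d}\rho(K^\circ)$.
\end{proof}

\section{Constructing Almost Balanced Metrics}

Since $E$ is Mumford stable, it has a metric $h_\infty$ that is
Hermitian-Einstein with respect to $\omega_\infty$ \cite{UY}, and its
holomorphic endomorphisms are scalar \cite{K}. Put
$\tau_0=(0,h_\infty,0,\frac12S(\omega_\infty))$. By \eqref{P1},
$P_1(\tau_0)=0$.

\begin{lem}\label{onto}
The linearization $DP_1$ of $P_1$ at $\tau_0$ maps onto the space of smooth
Hermitian forms on $W$.
\end{lem}

\begin{proof}
In this proof $h=h_\infty$. Consider a variation
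$(\varphi,h\cdot a,h_d\cdot\Psi,c)$ with $a$ trace-free. Since $\Phi$ and
$P_1$ vanish at $\tau_0$, its image under $DP_1$ is
$$h_d\cdot\Big((I-T)\Psi+\frac{r}{r+d}\,\rho\big(\Delta a+\ell(\varphi)\big)
-\big(\tfrac12\mathcal{D}^*\mathcal{D}\varphi+c\big)I\Big).$$
Here $\Delta a=i\Lambda\dbar\partial_ha$ and $\ell(\varphi)$ are the
variations of $K^\circ$ due to $h$ and to $\omega$. The operator
$\mathcal{D}=\dbar\,\mathrm{grad}^{1,0}$ appears through the standard formula
for the variation of scalar curvature at a metric where it is constant
\cite{D}.

The operator $\mathcal{D}^*\mathcal{D}$ is elliptic and self-adjoint. Its
kernel consists of the constants, because $X$ has no nonzero holomorphic
vector fields. So its image consists of all functions of mean zero. Since $h$
is Hermitian-Einstein, the K\"ahler identities give
$\Delta=\frac12\nabla^*\nabla$ on $\End E$. Parallel endomorphisms are
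holomorphic, hence scalar. So $\Delta$ is bijective on trace-free self-adjoint
endomorphisms.

A surjective map of vector bundles is surjective on smooth sections. Thus, by
\eqref{span}, any smooth section of $\Herm W$ can be written as
$(I-T)\Psi+\frac{r}{r+d}\rho(a')+fI$, with $a'$ trace-free and self-adjoint
and $f$ a real function. First solve
$\frac12\mathcal{D}^*\mathcal{D}\varphi+c=-f$, and then solve
$\Delta a=a'-\ell(\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
Let $\tau(\eps)$ be a polynomial in $\eps$ with $\tau(0)=\tau_0$. For small
$\eps\geq0$ it stays in a compact subset of $\mathcal{U}$. By Proposition
\ref{expansion} and Taylor's formula, $R_k(\tau(\eps))$ has an asymptotic
expansion $\eps e_1+\eps^2e_2+\cdots$, obtained by expanding
$\sum_j\eps^jP_j(\tau(\eps))$. The $e_j$ are smooth Hermitian forms, and
$e_1=P_1(\tau_0)=0$. For $j\geq1$, adding $\eps^j\tau_j$ to $\tau(\eps)$
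leaves $e_1,\dots,e_j$ unchanged and adds $DP_1(\tau_j)$ to $e_{j+1}$. By
Lemma \ref{onto} we can choose $\tau_1,\dots,\tau_q$ in turn so that
$e_1=\dots=e_{q+1}=0$.

Take the basis orthonormal for \eqref{L2} with the data $\tau(1/k)$. Then
\eqref{opnorm} gives the bound on $\mu$, with
$\lambda_k=\gamma^{-1}(2\pi)^m(1-\eps c(\eps))$. Moreover
$\omega\to\omega_\infty$ and $G\to\Sym^dh_\infty$ in $C^\infty$, so the
statement about $\Omega$ follows from \eqref{Omega}.
\end{proof}

\section{Proof of Theorem \ref{criterion}}

Let $\Sigma$ be the compact set of trace-free Hermitian $N\times N$ matrices
$A$ with $\|A\|_{\op}=1$. The first lemma holds for every compact connected
submanifold $Y\subset\PP^{N-1}$ of dimension $n$.

\begin{lem}\label{decay}
For $A\in\Sigma$ and $t\geq0$,
\begin{equation}\label{key}
f_A'(t)\geq e^{-(2n+2)t}\,Q_Y(A).
\end{equation}
Consequently, if
\begin{equation}\label{test}
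\big|\tr\big(A\mu(Y)\big)\big|<\frac{Q_Y(A)}{2n+2}
\qquad\text{for all }A\in\Sigma,
\end{equation}
then $Y$ is Chow stable, and $gY$ is balanced for some
$g\in SL(N,\mathbb{C})$.
\end{lem}

\begin{proof}
The map $g=e^{tA/2}$ changes lengths in $\mathbb{C}^N$ by factors between
$e^{-t/2}$ and $e^{t/2}$. The tangent vector to $\PP^{N-1}$ at $[z]$
represented by $w$ has length $\mathrm{dist}(w,\mathbb{C}z)/|z|$. Hence
$g^*\Omega\geq e^{-2t}\Omega$ on $\PP^{N-1}$, and so
$g^*\Omega^n\geq e^{-2nt}\Omega^n$ on $Y$. Now $|\xi_A^\perp|$ is the distance
from $\xi_A$ to the tangent space of the submanifold. The map $g$ preserves
$\xi_A$ and carries $TY$ to $T(gY)$. Therefore $|\xi_A^\perp|^2$ at $gy\in gY$
is at least $e^{-2t}$ times its value at $y\in Y$. By Lemma \ref{hess}, this
proves \eqref{key}.

Integrating \eqref{key} gives
$$f_A(t)\geq\tr\big(A\mu(Y)\big)+\frac{1-e^{-(2n+2)t}}{2n+2}\,Q_Y(A).$$
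By \eqref{test} and compactness, there are $t_0,\eta>0$ such that
$f_A(t)\geq\eta$ for all $t\geq t_0$ and $A\in\Sigma$. Every element of
$SL(N,\mathbb{C})$ has the form $Ue^{tA/2}$ with $U\in SU(N)$, $A\in\Sigma$
and $t\geq0$. So Theorem \ref{zhang} shows that $\mathcal{F}(g)\to\infty$ as
$g$ leaves compact sets. The orbit map $g\mapsto g\Chow(Y)$ is therefore
proper. Its image is closed, and the stabilizer is a compact affine algebraic
group, hence finite. Finally, $\mathcal{F}$ attains its minimum at some $g$.
There $\tr(A\mu(gY))=0$ for all trace-free Hermitian $A$, so $gY$ is balanced.
\end{proof}

Now let $(Y,\Omega_0)$ be as in Theorem \ref{criterion}. The letter $C$
denotes constants depending only on $(Y,\Omega_0)$. The proof of the next
lemma follows \cite[Section 5]{PS2} and \cite[Section 3]{S1}, with no attempt
at a sharp exponent.

\begin{lem}\label{gap}
If $\kappa^{-1}\Omega_0\leq\Omega|_Y\leq\kappa\,\Omega_0$,
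$S(\Omega)\geq-\kappa$ and $\mu(Y)\geq\frac12\lambda I$, then
$\lambda\leq C\kappa^{4n+5}Q_Y(A)$ for all $A\in\Sigma$.
\end{lem}

\begin{proof}
Write $\xi=\xi_A$, $u=u_A|_Y$ and $Q=Q_Y(A)$. Let $\|\cdot\|$ and
$\|\cdot\|_0$ be the $L^2$ norms on $Y$ for $\Omega$ and $\Omega_0$. For
tensors with $j$ indices, their squares differ by a factor of at most
$\kappa^{n+j}$.

Let $\Pi$ be the orthogonal projection of $T\PP^{N-1}|_Y$ onto $TY$. Since
$\xi$ is holomorphic and $\dbar\Pi$ vanishes on the holomorphic subbundle
$TY$, we have $\dbar\xi^\top=(\dbar\Pi)\xi^\perp$. Up to sign, $\dbar\Pi$ is
the adjoint of the second fundamental form, and the Gauss equation reads
$|\dbar\Pi|^2=n(n+1)-S(\Omega)$. Thus $\|\dbar\xi^\top\|^2\leq C\kappa Q$.

As $Y$ has no nonzero holomorphic vector fields, ellipticity gives
$\|\zeta\|_0\leq C\|\dbar\zeta\|_0$ for every smooth $(1,0)$-vector field
$\zeta$. Hence
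$$\|\xi^\top\|^2\leq C\kappa^{2n+3}\|\dbar\xi^\top\|^2\leq C\kappa^{2n+4}Q.$$
Let $\beta$ be the $\Omega_0$-average of $u$. The Poincar\'e inequality for
$\Omega_0$ and \eqref{pyth} give
$$\|u-\beta\|^2\leq C\kappa^{2n+1}\|\dbar u\|^2
=C\kappa^{2n+1}\|\xi^\top\|^2\leq C\kappa^{4n+5}Q.$$
The matrix $A-\beta I$ induces the same vector field as $A$. Integrating
\eqref{pyth} for this matrix, we get
$$\tr\big((A-\beta I)^2\mu(Y)\big)=\|u-\beta\|^2+\|\xi^\top\|^2+Q
\leq C\kappa^{4n+5}Q.$$
The left side is at least $\lambda/2$, because
$\tr\big((A-\beta I)^2\big)\geq\tr(A^2)\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
If $\delta\leq\frac12$, then $\mu(Y)\geq\frac12\lambda I$ and Lemma \ref{gap}
applies. For $A\in\Sigma$ we obtain
$$\big|\tr\big(A\mu(Y)\big)\big|\leq N\|\mu(Y)-\lambda I\|_{\op}
\leq\delta\lambda\kappa^{-4n-5}\leq C\delta\,Q_Y(A),$$
and $Q_Y(A)>0$. So \eqref{test} holds as soon as $(2n+2)C\delta<1$, and Lemma
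\ref{decay} gives the conclusion.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Let $Y=\PP E^*$ and $n=m+r-1$. The image under $d\pi$ of a holomorphic vector
field on $Y$ is constant on each compact fibre. It therefore defines a
holomorphic vector field on $X$, which is zero since $\Aut(X)$ is discrete.
The field is thus vertical, so it comes from a trace-free holomorphic
endomorphism of $E$. It vanishes because $E$ is stable.

Apply Theorem \ref{almost} with $q=m+8n+11$. Fix $k_0$ such that
$\Omega_0=\theta_\infty+k_0\pi^*\omega_\infty$ is K\"ahler, and write
$$\Omega=(\theta_k+k_0\pi^*\omega_k)+(k-k_0)\pi^*\omega_k.$$
The first term tends to $\Omega_0$ in $C^\infty$. For large $k$ the second is
semipositive and is $O(k)$ in $C^2(\Omega_0)$. Hence
$\Omega\geq\frac12\Omega_0$ and $\|\Omega\|_{C^2(\Omega_0)}=O(k)$, and the
coordinate formula for curvature gives $S(\Omega)=O(k^2)$. So the first two
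hypotheses of Theorem \ref{criterion} hold with $\kappa$ a fixed multiple of
$k^2$. Since $N=h^0(X,\Sym^dE\otimes L^k)=O(k^m)$, we have
$$N\kappa^{4n+5}\,\|\lambda_k^{-1}\mu(Y)-I\|_{\op}
=O(k^{m+8n+10-q})=O(k^{-1}).$$
Thus the third hypothesis holds for all large $k$. By Theorem
\ref{criterion}, $(\PP E^*,L_k)$ is Chow stable and $L_k$ carries a balanced
metric.
\end{proof}

\end{document}
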